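\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PD}{\mathcal{PD}}
\newcommand{\oPD}{\overline{\mathcal{PD}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sym}{\mathfrak{S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\Piv}{Piv}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
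\title{Partial decompositions, split buildings, and shellability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partial decomposition of a finite-dimensional vector space $V$ is a set of
nonzero subspaces whose sum is direct. Hanlon, Hersh, and Shareshian introduced
the poset of partial decompositions as a $\GL_n(q)$-analogue of the partition
lattice and proved that it is Cohen--Macaulay. We show that it is EL-shellable,
over every field. More generally, we give an EL-labeling of the poset of partial
decompositions of any supersolvable geometric lattice. For the bond lattice of a
graph, this poset is shellable if and only if the graph is chordal.

The ascent-free chains of our labeling have a simple description, which yields a
basis for the top homology of Rognes' common basis complex of a field. We also
prove that Charney's split building of $V$ is shellable, with homology indexed by
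the acyclic orientations of a family of graphs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To a vector space $V$ of finite dimension $n$ we can associate several posets
that record the ways in which $V$ breaks into direct summands. A \emph{partial
decomposition} of $V$ is a set $\{A_1,\dots,A_k\}$ of nonzero subspaces whose sum
is direct. It is a \emph{decomposition} if this sum is $V$. We write
$\sigma\le\tau$ when each member of $\sigma$ is contained in a member of $\tau$,
and we denote the resulting poset of partial decompositions by $\PD(V)$. This
poset has rank $2n-1$. It contains both the lattice of subspaces of $V$ and many
copies of the partition lattice $\Pi_n$.

\subsection{Decompositions and partial decompositions}
In \cite{Welker}, Welker proved that the poset of decompositions of a finite
vector space is shellable. The larger poset $\PD(\FF_q^n)$ was introduced by
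Hanlon, Hersh, and Shareshian \cite{HHS}. They showed that it is homotopy
Cohen--Macaulay and that its proper part is homotopy equivalent to a wedge of
\begin{equation}\label{eq:HHS}
\frac1n\, q^{\binom n2}\prod_{i=1}^{n-1}(q^i-1)
\end{equation}
spheres; see also \cite{Hersh} and \cite[Section 6]{PW}. The Cohen--Macaulay
property was obtained by discrete Morse theory, and the argument does not produce
a shelling. To our knowledge, it has remained open whether $\PD(V)$ is shellable.
Piterman and Welker \cite{PW} later defined posets of decompositions in a general
setting that includes matroids, and Piterman, Shareshian, and Welker \cite{PSW}
studied analogues for spherical buildings.

In Section~\ref{sec:labeling} we prove that $\PD(V)$ is shellable, and in fact
EL-shellable. The labeling needs only a maximal chain of modular elements, so it
works for the partial decompositions of any supersolvable geometric lattice
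(Theorem~\ref{thm:EL}). Some hypothesis on the lattice is necessary. For the bond
lattice of a graph, we show that shellability, Cohen--Macaulayness, and
chordality of the graph are all equivalent (Theorem~\ref{thm:graphs}).

Three classical labelings enter the construction: Stanley's labeling of a
supersolvable lattice \cite{Stanley72}, the least-atom labeling of a geometric
lattice, and Gessel's labeling of $\Pi_n$ by the larger of two block minima (see
\cite{Bjorner80} for the last two). The difficulty in combining them is that, in
the language of row reduction, a sum $A\oplus B$ can have pivots which are pivots
of neither $A$ nor $B$. We handle this by giving the merges that create new
pivots a separate set of labels, smaller than all the others and ordered in the
opposite direction.

\subsection{The common basis complex}
The poset $\PD(V)$ also appears in algebraic $K$-theory. Rognes \cite{Rognes}
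described the layers of his rank filtration in terms of the \emph{common basis
complex}, and he conjectured that in rank $n$ this complex is $(2n-4)$-connected
for local rings and Euclidean domains. Miller, Patzt, and Wilson \cite{MPW}
proved the conjecture for fields, while Br\"uck, Miller, and Piterman \cite{BMP}
recently found counterexamples among Euclidean domains. Br\"uck, Piterman, and
Welker \cite{BPW} showed that the common basis complex of $V$ is homotopy
equivalent to the proper part of $\PD(V)$.

Our labeling therefore explains the field case of Rognes' conjecture by a
shelling. It also gives a basis for the top homology and a direct count of the
spheres in \eqref{eq:HHS}.

\subsection{The split building}
The ordered decompositions of $V$ are the faces of a simplicial complex called
the \emph{split building}. Charney \cite{Charney} introduced this complex and
proved that it is spherical in her work on homological stability. Lehrer and
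Rylands \cite{LR} extended the definition to reductive groups, and
Cohen--Macaulay properties of ordered decompositions are studied in
\cite{PW,PSW}. We are not aware of a shelling of the split building in the
literature, and we construct one in Theorem~\ref{thm:split}.

\subsection{Organization of this article}
In Section~\ref{sec:EL} we recall what we need about shellings, define the
labeling, and prove that it is an EL-labeling. In Section~\ref{sec:chains} we
describe its ascent-free chains, and in Section~\ref{sec:consequences} we draw
the homological consequences. Section~\ref{sec:split} treats the split building.

\section{EL-labelings}\label{sec:EL}

We refer to \cite{Wachs} for background on poset topology. Our posets have finite
rank but may be infinite, so that infinite fields are included. Homology is taken
with integer coefficients. We write $[i]=\{1,\dots,i\}$, with $[0]=\emptyset$.

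\subsection{Shellings and consequences of EL-labelings}
A \emph{shelling} of a pure $d$-dimensional simplicial complex is a well-ordering
of its facets with the following property. Each facet $F$ has a subset $R(F)$
such that a face of $F$ lies in no earlier facet if and only if it contains
$R(F)$. We call $F$ a \emph{homology facet} if $R(F)=F$. Deleting the homology
facets leaves a contractible complex, and this gives the following standard
result.

\begin{theorem}[Bj\"orner \cite{Bjorner80,Bjorner84}]\label{thm:shelling}
A shellable $d$-dimensional complex is homotopy Cohen--Macaulay. It is homotopy
equivalent to a wedge of $d$-spheres indexed by the homology facets. Taking the
coefficients of a $d$-cycle on these facets is an isomorphism from
$\widetilde H_d$ to the free abelian group on the homology facets.
\end{theorem}

Let $P$ be a graded poset with $\hat0$ and $\hat1$, and let
$\overline P=P\setminus\{\hat0,\hat1\}$. Suppose that the cover relations of $P$
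are labeled by elements of a well-ordered set. A saturated chain is
\emph{increasing} if its labels, read upward, strictly increase. It is
\emph{ascent-free} if they weakly decrease.

\begin{definition}[\cite{Bjorner80,BW}]
The labeling is an \emph{EL-labeling} if every closed interval has exactly one
increasing maximal chain, and the word of labels of this chain is
lexicographically smaller than that of every other maximal chain of the interval.
\end{definition}

Given an EL-labeling, well-order the maximal chains of $P$ by their words of
labels, breaking ties arbitrarily. The first maximal chain that contains a given
chain is obtained by filling each gap with an increasing chain. Hence this order
is a shelling of the order complex of $\overline P$, where $R(F)$ consists of the
elements of $F$ at which the labels fail to increase. Its homology facets are the
ascent-free maximal chains.

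\subsection{The poset of partial decompositions}
Let $L$ be a geometric lattice of finite rank $n\ge1$, with rank function $\rk$.
We call its elements \emph{flats}. In the main example, $L$ is the lattice of
subspaces of $V$ and its atoms are the lines.

\begin{definition}
A \emph{partial decomposition} of $L$ is a set $\sigma$ of nonzero flats, called
its \emph{blocks}, whose join $\langle\sigma\rangle$ satisfies
\[
\rk\langle\sigma\rangle=\sum_{A\in\sigma}\rk A .
\]
The poset $\PD(L)$ consists of the partial decompositions, with $\sigma\le\tau$
if every block of $\sigma$ is below a block of $\tau$.
\end{definition}

The minimum of $\PD(L)$ is $\emptyset$ and its maximum is $\{\hat1\}$. There are
two basic ways to move up from $\sigma$. We can \emph{add} an atom
$a\not\le\langle\sigma\rangle$ as a new block, or we can \emph{merge} two blocks
$A$ and $B$, replacing them by $A\vee B$. For a flat $W$, let $\sigma_W$ be the
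set of blocks of $\sigma$ that are below $W$.

\begin{lemma}\label{lem:product}
If $\sigma\le\tau$, then $\pi\mapsto(\pi_W)_{W\in\tau}$ is an isomorphism
\[
[\sigma,\tau]\cong\prod_{W\in\tau}[\sigma_W,\{W\}].
\]
The poset $\PD(L)$ is graded by
$\rho(\sigma)=2\rk\langle\sigma\rangle-|\sigma|$, and its cover relations are the
additions and the merges.
\end{lemma}

\begin{proof}
Given a set of nonzero flats, choose a basis of atoms for each. The set is a
partial decomposition exactly when these bases are pairwise disjoint and have
independent union. In particular, distinct blocks have no atom in common. Thus
each $\pi\le\tau$ is the disjoint union of the sets $\pi_W$. Conversely, suppose
we choose a partial decomposition below $\{W\}$ for each $W\in\tau$. Their union
is a partial decomposition, because an independent set below $W$ extends to a
basis of $W$. This proves the first claim.

If $\sigma<\tau$, then $\sigma_W\ne\{W\}$ for some $W\in\tau$. Either $\sigma_W$
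has two blocks, which we can merge, or $\langle\sigma_W\rangle<W$, and we can add
an atom of $W$. Both steps stay below $\tau$ and raise $\rho$ by one. The
remaining claims follow.
\end{proof}

\subsection{Pivots}
From here through Section~\ref{sec:labeling} we assume that $L$ is
\emph{supersolvable} \cite{Stanley72}. That is, we can fix a maximal chain
$\hat0=M_0<M_1<\dots<M_n=\hat1$ such that
\begin{equation}\label{eq:modular}
\rk(X\vee M_i)+\rk(X\wedge M_i)=\rk X+i
\end{equation}
for all flats $X$ and all $i$. The \emph{pivot} of an atom $a$, denoted by
$\piv(a)$, is the least $i$ with $a\le M_i$. For a flat $X$ we put
\[
\Piv(X)=\{\piv(a)\mid a\le X\text{ an atom}\},
\]
and for $X\neq\hat0$ we put $\low(X)=\min\Piv(X)$. When $V=K^n$ we take
$M_i=\langle e_1,\dots,e_i\rangle$. The pivot of a line is then the position of
the last nonzero coordinate of a spanning vector.

\begin{lemma}\label{lem:pivots}
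Let $A,B,X,Y$ be flats and let $0\le i\le n$.
\begin{enumerate}
\item We have $\rk(X\wedge M_i)=|\Piv(X)\cap[i]|$. In particular,
$\rk X=|\Piv(X)|$.
\item If $X\le Y$ and $\Piv(Y)\cap[i]\subseteq\Piv(X)$, then
$X\wedge M_i=Y\wedge M_i$.
\item If $\Piv(A)\cap\Piv(B)\subseteq[i]$, then
\[
\Piv(A\vee B)\setminus[i]=(\Piv(A)\cup\Piv(B))\setminus[i].
\]
In particular, if $A$ and $B$ have no common pivot, then $\Piv(A\vee B)$ is the
disjoint union of $\Piv(A)$ and $\Piv(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:modular}, the rank of $X\wedge M_j$ exceeds that of
$X\wedge M_{j-1}$ by at most one. Every flat is a join of atoms, so these two
flats differ exactly when $j\in\Piv(X)$. This proves (1), and (2) follows by
comparing ranks.

From (1) and \eqref{eq:modular} we get $\rk(X\vee M_i)-i=|\Piv(X)\setminus[i]|$.
Submodularity, applied to $A\vee M_i$ and $B\vee M_i$, now gives
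\[
|\Piv(A\vee B)\setminus[i]|\le|\Piv(A)\setminus[i]|+|\Piv(B)\setminus[i]|.
\]
Under the hypothesis of (3), the two sets on the right are disjoint subsets of
the set on the left. Hence they exhaust it.
\end{proof}

\subsection{An EL-labeling of the poset of partial decompositions}
\label{sec:labeling}
Fix a well-ordering $\prec$ of the atoms such that $a\prec b$ whenever
$\piv(a)<\piv(b)$. For a nonzero flat $X$, let $m(X)$ be the least atom below
$X$. Note that
\begin{equation}\label{eq:monotone}
X\le Y\quad\text{implies}\quad m(Y)\preceq m(X).
\end{equation}

We first define the set of labels. Let $\Gamma$ consist of the pairs $(p,a)$ with
$p\in[n]$ and $a$ an atom, where
\[
(p,a)<(p',a')\quad\text{if}\quad p>p',\quad\text{or}\quad p=p'\text{ and }a\prec a'.
\]
Let $\Omega$ consist of the symbols $a^0$ and $a^1$ with $a$ an atom, where
\[
a^u<b^v\quad\text{if}\quad a\prec b,\quad\text{or}\quad a=b\text{ and }u<v.
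\]
Our set of labels is the ordinal sum $\Lambda=\Gamma\oplus\Omega$, in which every
element of $\Gamma$ is smaller than every element of $\Omega$. It is
well-ordered.

We say that the merge of two blocks is a \emph{collision} if the blocks have a
common pivot, and that it is \emph{free} otherwise.

\begin{definition}\label{def:lambda}
The labeling $\lambda$ of $\PD(L)$ is given by the following rules.
\begin{enumerate}
\item The addition of an atom $a$ has label $a^0$.
\item A free merge of $A$ and $B$ has label $c^1$, where $c$ is the least atom
below $A\vee B$ with pivot $\max\{\low(A),\low(B)\}$.
\item A collision of $A$ and $B$ has label $(p,a)$, where $p$ is the largest
common pivot of $A$ and $B$, and $a$ is the larger of $m(A)$ and $m(B)$.
\end{enumerate}
\end{definition}

For example, let $V=\FF_2^3$. Name each line by its nonzero vector and use the
order
\[
100\prec010\prec110\prec001\prec101\prec011\prec111 .
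\]
Consider the interval $[\{001,101\},\{V\}]$. The two lines collide, and their sum
$A$ has $\Piv(A)=\{1,3\}$. The chain
\[
\{001,101\}\lessdot\{A\}\lessdot\{A,010\}\lessdot\{V\}
\]
has labels $(3,101)$, $010^0$, $010^1$, so it is increasing. If we add $110$ in
place of $010$, the last two labels become $110^0$, $010^1$, which is a descent.
If we add a line before merging, then $001$ and $101$ are brought together by a
later collision, and again the chain is not increasing.

We now prove that $\lambda$ is an EL-labeling. The main work concerns intervals
of the form $[\sigma,\{W\}]$. Call $\sigma$ \emph{separated} if its blocks have
pairwise disjoint sets of pivots. Call a maximal chain of an interval
\emph{greedy} if each of its steps has a strictly smaller label than every other
step in the interval that starts at the same element. A greedy chain is
lexicographically first.

\begin{proposition}\label{prop:separated}
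If $\sigma\le\{W\}$ is separated, then $[\sigma,\{W\}]$ has a unique increasing
maximal chain, and this chain is greedy.
\end{proposition}

\begin{proof}
For $t\in\Piv(W)$, let $c_t$ be the least atom below $W$ with pivot $t$. Let $N$
be the set of pivots of $W$ that belong to no block of $\sigma$, and write
\[
N\cup\{\low(A)\mid A\in\sigma\}=\{t_1<\dots<t_k\}.
\]
Note that $t_1=\low(W)$.

Suppose we choose, for each $t\in N$, any atom $a_t\le W$ with pivot $t$. List
these atoms together with the blocks of $\sigma$ as $B_1,\dots,B_k$, where
$\low(B_j)=t_j$, and put $E_j=B_1\vee\dots\vee B_j$. The sets $\Piv(B_j)$
partition $\Piv(W)$. By Lemma~\ref{lem:pivots}, the $B_j$ form a partial
decomposition with join $W$. Every pivot of $W$ that is at most $t_j$ belongs to
one of $B_1,\dots,B_j$, so $E_j\wedge M_{t_j}=W\wedge M_{t_j}$. Therefore,
whichever atoms $a_t$ were chosen,
\begin{equation}\label{eq:comb}
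\text{for $j\ge2$, the merge of $E_{j-1}$ and $B_j$ is free and has label }c_{t_j}^1 .
\end{equation}

Now take $a_t=c_t$ and do the following for $j=1,\dots,k$ in turn. If $t_j\in N$,
add $c_{t_j}$. Then, if $j\ge2$, merge $E_{j-1}$ with $B_j$. By \eqref{eq:comb}
this gives an increasing maximal chain $C$.

Next we show that any increasing maximal chain $C'$ equals $C$. Since $\sigma$ is
separated, the first label of $C'$ is in $\Omega$. Hence all its labels are in
$\Omega$, and all its merges are free. By Lemma~\ref{lem:pivots}(3), the pivot
sets of the blocks of $\sigma$ and of the added atoms partition $\Piv(W)$. So
$C'$ adds exactly one atom $a_t$ for each $t\in N$, and no others. Define $B_j$
and $E_j$ from these atoms.

A free merge keeps the smaller of the two values of $\low$ and discards the
larger. The discarded value is the pivot of the atom in its label. Since $C'$ is
increasing, its merges discard $t_2,\dots,t_k$ in this order. By induction on
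$j$, the merge that discards $t_j$ is the merge of $E_{j-1}$ and $B_j$. Indeed,
at that moment $B_j$ has not yet been merged, and $E_{j-1}$ is the only block
with a smaller value of $\low$. If $j\ge2$ and $t_j\in N$, then $a_{t_j}$ is
added before this merge, so \eqref{eq:comb} gives $a_{t_j}^0<c_{t_j}^1$. The
minimality of $c_{t_j}$ forces $a_{t_j}=c_{t_j}$. If $t_1\in N$, then also
$a_{t_1}=c_{t_1}$, because $W\wedge M_{t_1}$ has rank one. Thus $C'$ performs the
same additions and merges as $C$. Their order is determined by their labels, so
$C'=C$.

It remains to show that $C$ is greedy. Every element of $C$ is separated, and the
part of $C$ above it is the increasing chain starting there. So it is enough to
check the first step, assuming $\sigma\ne\{W\}$. If an atom $a\le W$ can be added
to $\sigma$, then $N\neq\emptyset$. By Lemma~\ref{lem:pivots}(2) we have
$W\wedge M_i\le\langle\sigma\rangle$ for $i<\min N$, and so
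$a\succeq c_{\min N}$. There are three cases.
\begin{itemize}
\item If $t_1\in N$, the first step adds $c_{t_1}=m(W)$. Every other step has a
larger label.
\item If $t_1\notin N$ and $t_2\in N$, the first step adds $c_{t_2}$. Every other
addition uses a larger atom, and the atom in the label of any merge has pivot
larger than $t_2$.
\item If $t_1,t_2\notin N$, the first step merges $B_1$ and $B_2$ and has label
$c_{t_2}^1$. The atom in the label of any other step has pivot larger than $t_2$.
\end{itemize}
In each case the first step of $C$ has the strictly smallest label.
\end{proof}

\begin{proposition}\label{prop:oneblock}
Every interval $[\sigma,\{W\}]$ has a unique increasing maximal chain, and this
chain is greedy.
\end{proposition}

\begin{proof}
We use induction on the length of the interval. By
Proposition~\ref{prop:separated} we may assume that $\sigma$ is not separated.
Let $p$ be the largest pivot shared by two blocks of $\sigma$. Let
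$A_1,\dots,A_k$ be all the blocks that have $p$ as a pivot, numbered so that
$m(A_1)\prec\dots\prec m(A_k)$. Let $\sigma'$ be obtained by merging $A_1$ and
$A_2$, so that
\[
\lambda(\sigma\lessdot\sigma')=(p,m(A_2)).
\]
For $i<j$, the merge of $A_i$ and $A_j$ has label $(p,m(A_j))$. Any other step
from $\sigma$ has a label $(p',a)$ with $p'<p$, or a label in $\Omega$. So
$\sigma\lessdot\sigma'$ has the strictly smallest label among the steps from
$\sigma$.

We claim that every increasing maximal chain begins with this step. Any maximal
chain of the interval has a step that merges a block $X\ge A_1$ with a block
$Y\ge A_2$. The largest common pivot of $X$ and $Y$ is at least $p$, and by
\eqref{eq:monotone} both $m(X)$ and $m(Y)$ are at most $m(A_2)$. So this step has
label at most $(p,m(A_2))$. If the chain is increasing, its first label is also
at most $(p,m(A_2))$, which proves the claim.

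By induction, $[\sigma',\{W\}]$ has a unique increasing maximal chain, and it is
greedy. It now suffices to show that every step from $\sigma'$ has a label larger
than $(p,m(A_2))$. By Lemma~\ref{lem:pivots}(3), merging $A_1$ and $A_2$ creates
no new pivot larger than $p$. Hence no two blocks of $\sigma'$ share such a
pivot. The blocks of $\sigma'$ having pivot $p$ are $A_1\vee A_2,A_3,\dots,A_k$.
A merge of two of them involves some $A_j$ with $j\ge3$, so its label is at least
$(p,m(A_3))$. All remaining steps have a label $(p',a)$ with $p'<p$, or a label
in $\Omega$. This completes the proof.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:EL}
If $L$ is a supersolvable geometric lattice, then $\lambda$ is an EL-labeling of
$\PD(L)$. Consequently, $\PD(V)$ is EL-shellable for every nonzero
finite-dimensional vector space $V$ over any field.
\end{theorem}

\begin{proof}
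Consider an interval $[\sigma,\tau]$. By Lemma~\ref{lem:product}, its maximal
chains are the shuffles of maximal chains of the intervals $[\sigma_W,\{W\}]$
with $W\in\tau$. The label of a step depends only on the blocks involved, so
shuffling does not change labels. The atom in a label from the factor of $W$ lies
below $W$, so different factors have no label in common.

An increasing chain must therefore be a shuffle of the increasing chains given by
Proposition~\ref{prop:oneblock}, and exactly one such shuffle is increasing. At
each stage this shuffle takes the smallest of the next labels in the factors.
Since the chain in each factor is greedy, the shuffle is greedy too, and hence
lexicographically first.
\end{proof}

\subsection{Bond lattices}
The flats of the graphic matroid of a finite simple graph $G$ form its \emph{bond
lattice} $L_G$. For these lattices, Theorem~\ref{thm:EL} covers all the
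Cohen--Macaulay cases.

\begin{theorem}\label{thm:graphs}
For a graph $G$ with at least one edge, the following are equivalent.
\begin{enumerate}
\item $G$ is chordal.
\item $\PD(L_G)$ is EL-shellable.
\item $\PD(L_G)$ is shellable.
\item $\PD(L_G)$ is Cohen--Macaulay over some field.
\end{enumerate}
\end{theorem}

\begin{proof}
The bond lattice of a chordal graph is supersolvable \cite{Stanley72}. So (1)
implies (2) by Theorem~\ref{thm:EL}, and (2) implies (3), which implies (4).

Suppose that $G$ has an induced cycle $F$ with $r+1\ge4$ edges. Then $F$ is a
flat of rank $r$, and the flats strictly below it are its subsets of size at most
$r-1$. Choose three edges $a,b,c$ of $F$ and let $U=F\setminus\{a,b,c\}$, a flat
of rank $r-2\ge1$. The interval $[\{U\},\{F\}]$ has length $4$, so its proper
part $Q$ has dimension $2$.

For $\sigma\in Q$, let $s(\sigma)$ be the set of those edges among $a,b,c$ that
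lie in a block of $\sigma$. This set is nonempty because $\sigma\ne\{U\}$. It is
not all of $\{a,b,c\}$, because the union of the blocks is independent. So $s$ is
an order-preserving map from $Q$ to the proper part of the Boolean lattice on
$\{a,b,c\}$, whose order complex is a circle. It has an order-preserving section,
which sends $S$ to the partial decomposition whose blocks are $U$ and the single
edges in $S$. Thus $Q$ retracts onto a circle. Its first homology is nonzero over
every field, and (4) fails.
\end{proof}

\section{Combinatorial description of the ascent-free chains}\label{sec:chains}

In this section and the next, $L$ is supersolvable of rank $n\ge2$. Let $\B$ be
the set of bases of $L$ all of whose atoms have pivot $n$, that is, lie outside
the hyperplane $M_{n-1}$. For a vector space these are the affine bases of the
affine space $\mathbb P(V)\setminus\mathbb P(M_{n-1})$. We view a basis $\beta$
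as a partial decomposition into atoms. Then $[\emptyset,\beta]$ is a Boolean
lattice and $[\beta,\{\hat1\}]\cong\Pi_n$.

\begin{theorem}\label{thm:chains}
The ascent-free maximal chains of $\PD(L)$ are exactly those obtained as follows.
\begin{enumerate}
\item Choose $\beta\in\B$ and add its atoms in decreasing order.
\item As long as there are two or more blocks, merge the block $X$ for which
$m(X)$ is largest with any one of the others.
\end{enumerate}
In particular, there are $(n-1)!$ ascent-free maximal chains for each
$\beta\in\B$.
\end{theorem}

\begin{proof}
Consider an ascent-free maximal chain. Its first merge joins two atoms $a$ and
$b$. If $\piv(a)<\piv(b)$, the merge is free and its label exceeds the earlier
label $a^0$, which is impossible. So the first merge is a collision, and then all
later steps are collisions as well. Hence the chain first adds the atoms of a
basis $\beta$, necessarily in decreasing order, and afterwards only merges.

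At least one atom of $\beta$ has pivot $n$. Suppose that another has a smaller
pivot, and consider the first merge of a block $X\le M_{n-1}$ with a block
$Y\not\le M_{n-1}$. It is a collision, with a label $(p,a)$ where $p<n$. Then $Y$
has the two pivots $p$ and $n$, so it was created by an earlier merge. By our
choice of $X$ and $Y$, both blocks in that earlier merge had pivot $n$. Its label
therefore has the form $(n,a')$, which is smaller than $(p,a)$. This is a
contradiction, so $\beta\in\B$.

Now let $\beta\in\B$ be arbitrary. Above $\beta$ every block has pivot $n$, so
every merge has a label of the form $(n,a)$. These labels are smaller than those
of the additions. Suppose that at some stage the block $X$ with the largest
$m(X)$ is not one of the two merged. That step has a label smaller than
$(n,m(X))$, while the later step that merges $X$ has a label at least $(n,m(X))$.
So the chain is not ascent-free. If instead rule (2) is always followed, each
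label records the largest value of $m$ among the current blocks. This value
decreases by \eqref{eq:monotone}, so the chain is ascent-free.

Finally, rule (2) offers $k-1$ choices when there are $k$ blocks, for a total of
$(n-1)!$.
\end{proof}

\section{Algebraic consequences}\label{sec:consequences}

\subsection{Homology of the poset of partial decompositions}
We write $\oPD(L)$ for the proper part of $\PD(L)$, and $\widetilde H_i(x,y)$ for
the reduced homology of an open interval.

\begin{theorem}\label{thm:homology}
The poset $\oPD(L)$ is homotopy Cohen--Macaulay. It is homotopy equivalent to a
wedge of $(2n-3)$-spheres, with $(n-1)!$ spheres for each $\beta\in\B$. There is
an isomorphism
\[
\widetilde H_{2n-3}(\oPD(L))\cong\bigoplus_{\beta\in\B}
\widetilde H_{n-2}(\emptyset,\beta)\otimes\widetilde H_{n-3}(\beta,\{\hat1\})
\]
which is equivariant for all automorphisms of $L$ that fix $M_{n-1}$.
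\end{theorem}

\begin{proof}
The first two statements follow from Theorems~\ref{thm:shelling}, \ref{thm:EL},
and~\ref{thm:chains}. Given a top cycle and $\beta\in\B$, keep the maximal chains
that pass through $\beta$ and delete $\beta$ from them. The result is a top cycle
of the link of $\beta$, which is the join of the two open intervals. This defines
an equivariant map from the left side to the right side.

By Theorem~\ref{thm:chains}, a maximal chain is ascent-free if and only if it
passes through some $\beta\in\B$ and its parts below and above $\beta$ are both
ascent-free. So Theorem~\ref{thm:shelling} identifies the two sides with the free
abelian group on the same set of chains. Under these identifications our map is
the identity.
\end{proof}

For $V=\FF_q^n$, the affine space outside $M_{n-1}$ has $q^{n-1}$ points.
Counting its ordered affine bases gives
\[
n!\,|\B|=q^{n-1}\prod_{i=0}^{n-2}(q^{n-1}-q^i)=q^{\binom n2}\prod_{i=1}^{n-1}(q^i-1).
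\]
Thus $(n-1)!\,|\B|$ is the number \eqref{eq:HHS} found in \cite{HHS}. For
$L=\Pi_{n+1}$, the bond lattice of a complete graph, the set $\B$ consists of a
single star. In this case we get $(n-1)!$ spheres.

\subsection{The common basis complex}
Let $V$ be an $n$-dimensional vector space over a field $K$. The vertices of the
common basis complex $\CB(V)$ are the nonzero proper subspaces of $V$. A set of
them is a face if there is a basis of $V$ such that each is spanned by a subset
of that basis.

\begin{theorem}[Br\"uck, Piterman, and Welker \cite{BPW}]\label{thm:BPW}
The complex $\CB(V)$ is homotopy equivalent to $\oPD(V)$.
\end{theorem}

Together with Theorem~\ref{thm:homology}, this recovers the theorem of
\cite{MPW} that $\CB(V)$ is $(2n-4)$-connected. It also shows that the chains of
Theorem~\ref{thm:chains} index a basis of $\widetilde H_{2n-3}(\CB(V))$. The
equivariant statement takes the following form.

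\begin{corollary}\label{cor:induced}
Let $P\subseteq\GL(V)$ be the stabilizer of a hyperplane. As $P$-modules,
\[
\widetilde H_{2n-3}(\oPD(V))\cong
\Ind_{K^\times\times\sym_n}^{P}\bigl(\sgn\otimes\widetilde H_{n-3}(\overline{\Pi}_n)\bigr),
\]
where the scalars $K^\times$ act trivially.
\end{corollary}

\begin{proof}
Write the hyperplane $M_{n-1}$ as the kernel of a linear form $h$. Elements of
$\B$ correspond to unordered bases of $V$ on which $h$ takes the value $1$. So
$P$ acts transitively on $\B$, and a stabilizer consists of the scalar multiples
of the permutation matrices in such a basis. The top homology of the Boolean
lattice is the sign representation. Now apply Theorem~\ref{thm:homology}.
\end{proof}

\begin{remark}
Over $\mathbb C$, the module $\sgn\otimes\widetilde H_{n-3}(\overline{\Pi}_n)$ is
the multilinear part of the free Lie algebra on $n$ generators; see \cite{Wachs}.
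Corollary~\ref{cor:induced} should be compared with the descriptions of the
Koszul dual of the Steinberg module obtained by Charlton, Radchenko, and Rudenko
\cite{CRR} in their study of multiple polylogarithms.
\end{remark}

\section{A shelling of the split building}\label{sec:split}

Let $V=K^n$ with $n\ge2$. The split building $S(V)$ is the order complex of the
poset of pairs $(A,B)$ of nonzero subspaces with $A\oplus B=V$, where
$(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. Its faces correspond to
the ordered decompositions of $V$.

A \emph{frame} is a decomposition of $V$ into lines. The facets of $S(V)$ are the
ordered frames $\pi=(a_1,\dots,a_n)$. The faces of $\pi$ are indexed by the
subsets $J\subseteq[n-1]$. The face $\pi_J$ is obtained by cutting the sequence
after each position in $J$ and summing the lines in each piece.

\subsection{Frames and their graphs}
We first order the frames by means of row reduction. This is closely related to
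the shelling of unordered decompositions in \cite{Welker}.

Identify each line with its spanning vector whose last nonzero coordinate is $1$.
Well-order $K$ so that $0$ is least, and compare two lines at the last coordinate
where they differ. To compare two frames, list the lines of each in decreasing
order and use the lexicographic order. This well-orders the frames, and replacing
a line by a smaller one gives an earlier frame.

\begin{definition}
For a frame $\beta$, let $G_\beta$ be the graph with vertex set $\beta$ in which
two distinct lines are adjacent if one of them has a nonzero coordinate at the
pivot of the other.
\end{definition}

A subset of $\beta$ spans no edge of $G_\beta$ exactly when it is the reduced
echelon basis of its span. Recall that every subspace has exactly one such basis.

\begin{lemma}\label{lem:frames}
Suppose that a frame $\beta$ refines a decomposition $\delta$. Then $\beta$ is
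the earliest frame refining $\delta$ if and only if no block of $\delta$ contains
two lines that are adjacent in $G_\beta$.
\end{lemma}

\begin{proof}
Suppose that $a,b\in\beta$ are distinct lines in the same block, and that $a$ has
the coordinate $x\ne0$ at the pivot of $b$. Let $a'$ be the line spanned by
$a-xb$. If $\piv(a)=\piv(b)$, then $a'$ has a smaller pivot than $a$. Otherwise
$\piv(a)>\piv(b)$. In this case $a'$ agrees with $a$ after position $\piv(b)$ and
is $0$ at that position. In both cases $a'$ is smaller than $a$, so replacing $a$
by $a'$ gives an earlier frame that refines $\delta$.

Thus the earliest frame refining $\delta$ has the stated property. Only one frame
refining $\delta$ has this property, namely the union of the reduced echelon
bases of the blocks.
\end{proof}

\subsection{The shelling}
For each frame $\beta$ and each acyclic orientation $O$ of $G_\beta$, fix a
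bijection $\nu_O\colon\beta\to[n]$ such that $\nu_O(a)<\nu_O(b)$ whenever
$a\to b$ in $O$. An ordering $\pi=(a_1,\dots,a_n)$ of $\beta$ determines an
acyclic orientation $O(\pi)$, in which every edge points from left to right. It
therefore determines a permutation
\[
w(\pi)=\nu_{O(\pi)}(a_1)\,\nu_{O(\pi)}(a_2)\cdots\nu_{O(\pi)}(a_n).
\]
Order the facets of $S(V)$ first by their frames. Among the facets with a given
frame, put those for which $w(\pi)$ has more inversions first, and break ties
arbitrarily.

\begin{theorem}\label{thm:split}
This order is a shelling of $S(V)$, in which $R(\pi)$ is the face indexed by the
set of ascents of $w(\pi)$. Consequently, $S(V)$ is homotopy equivalent to a
wedge of $(n-2)$-spheres indexed by the pairs $(\beta,O)$, where $\beta$ is a
frame and $O$ is an acyclic orientation of $G_\beta$.
\end{theorem}

\begin{proof}
Let $\pi=(a_1,\dots,a_n)$ have frame $\beta$, and let $J\subseteq[n-1]$. We must
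show that $\pi_J$ lies in no earlier facet if and only if $J$ contains every
ascent of $w(\pi)$.

Suppose that $i\notin J$ is an ascent. Then $a_i$ and $a_{i+1}$ lie in the same
block of $\pi_J$. If they are adjacent in $G_\beta$, Lemma~\ref{lem:frames} gives
an earlier frame refining the blocks of $\pi_J$. A suitable ordering of that
frame is an earlier facet containing $\pi_J$. If they are not adjacent, swapping
them leaves $O(\pi)$ unchanged and adds one inversion to $w(\pi)$. Again we get
an earlier facet containing $\pi_J$.

Now suppose that $J$ contains every ascent, so that $w(\pi)$ is decreasing on
each piece. The numbering $\nu_{O(\pi)}$ increases from left to right along every
edge, so no piece contains an edge of $G_\beta$. By Lemma~\ref{lem:frames}, no
facet with an earlier frame contains $\pi_J$. Any other facet with frame $\beta$
that contains $\pi_J$ is obtained by permuting lines within the pieces. This
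leaves the orientation unchanged and strictly lowers the number of inversions, so
that facet comes later than $\pi$.

The homology facets are those for which $w(\pi)$ is the identity. There is
exactly one for each pair $(\beta,O)$, obtained by listing $\beta$ in the order
given by $\nu_O$. The last statement now follows from
Theorem~\ref{thm:shelling}.
\end{proof}

For example, let $V=\FF_q^2$. The graph of the standard frame has no edge, and
the graph of every other frame has one. We get $2\binom{q+1}{2}-1$ spheres of
dimension $0$, in agreement with the fact that $S(V)$ consists of $q(q+1)$
points.

\begin{remark}
Our arguments do not settle the shellability of the poset of \emph{ordered
partial} decompositions studied in \cite{PW}. There only consecutive blocks can
be merged, so two blocks with a common pivot cannot always be merged first. We
also leave open the shellability of the split buildings of other types considered
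in \cite{LR,PSW}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bjorner80}
A. Bj\"orner, \emph{Shellable and Cohen--Macaulay partially ordered sets},
Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

\bibitem{Bjorner84}
A. Bj\"orner, \emph{Some combinatorial and algebraic properties of Coxeter
complexes and Tits buildings}, Adv. Math. \textbf{52} (1984), 173--212.

\bibitem{BW}
A. Bj\"orner and M. Wachs, \emph{On lexicographically shellable posets},
Trans. Amer. Math. Soc. \textbf{277} (1983), 323--341.

\bibitem{BMP}
B. Br\"uck, J. Miller, and K. I. Piterman, \emph{Counterexamples to Rognes'
connectivity conjecture}, arXiv:2612.16744.

\bibitem{BPW}
B. Br\"uck, K. I. Piterman, and V. Welker, \emph{The common basis complex and the
partial decomposition poset}, arXiv:2402.10484.

\bibitem{CRR}
S. Charlton, D. Radchenko, and D. Rudenko, \emph{Multiple polylogarithms and the
Steinberg module}, arXiv:2505.02202.

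\bibitem{Charney}
R. Charney, \emph{Homology stability for $\GL_n$ of a Dedekind domain},
Invent. Math. \textbf{56} (1980), 1--17.

\bibitem{HHS}
P. Hanlon, P. Hersh, and J. Shareshian, \emph{A $\GL_n(q)$ analogue of the
partition lattice}, unpublished manuscript.

\bibitem{Hersh}
P. Hersh, \emph{On optimizing discrete Morse functions},
Adv. in Appl. Math. \textbf{35} (2005), 294--322.

\bibitem{LR}
G. I. Lehrer and L. J. Rylands, \emph{The split building of a reductive group},
Math. Ann. \textbf{296} (1993), 607--624.

\bibitem{MPW}
J. Miller, P. Patzt, and J. C. H. Wilson, \emph{On rank filtrations of algebraic
$K$-theory and Steinberg modules}, arXiv:2303.00245.

\bibitem{PSW}
K. I. Piterman, J. Shareshian, and V. Welker, \emph{Posets of decompositions in
spherical buildings}, arXiv:2511.22531.

\bibitem{PW}
K. I. Piterman and V. Welker, \emph{Posets arising from decompositions of objects
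in a monoidal category}, arXiv:2401.09280.

\bibitem{Rognes}
J. Rognes, \emph{A spectrum level rank filtration in algebraic $K$-theory},
Topology \textbf{31} (1992), 813--845.

\bibitem{Stanley72}
R. P. Stanley, \emph{Supersolvable lattices},
Algebra Universalis \textbf{2} (1972), 197--217.

\bibitem{Wachs}
M. L. Wachs, \emph{Poset topology: tools and applications}, Geometric
combinatorics, IAS/Park City Math. Ser., vol.~13, Amer. Math. Soc., 2007,
497--615.

\bibitem{Welker}
V. Welker, \emph{Direct sum decompositions of matroids and exponential
structures}, J. Combin. Theory Ser. B \textbf{63} (1995), 222--244.

\end{thebibliography}
\end{document}
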